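\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\num}{\texttt{\#}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of optimal spectral supersaturation\\ for cliques and odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y_{n,r,q}$ be the Tur\'an graph $T_{n,r}$ with a $q$-edge matching placed in a largest
part, and let $c(n,F)$ be the least number of copies of $F$ in $T_{n,r}$ plus one edge.
Chen and Li showed that if $F$ is a clique or an odd cycle with $\chi(F)=r+1$ and $n$ is
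large, then $\lambda(G)\ge\lambda(Y_{n,r,q})$ forces $q\,c(n,F)$ copies of $F$ for all
$q\le((1-\frac1r)\sqrt2-\eps)\sqrt n$, and that the constant is optimal. Their proof starts
from a structure theorem of Fang, Li, Lin and Ma. We give a short proof that does not use
that theorem. Its only outside inputs are the graph removal lemma and Nikiforov's spectral
stability theorem, and its spectral estimates come from summing the eigenvalue equation over
the parts of a partition. Cliques and odd cycles are treated together, and the lower bound on
the number of copies holds in the same range for every color-critical graph.
\end{abstract}

\section{Introduction}

By Mantel's theorem, a triangle-free graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$
edges. Supersaturation results describe what happens beyond such a bound. Rademacher found
that one more edge forces $\lfloor n/2\rfloor$ triangles, and Erd\H{o}s \cite{Erd} that $q$
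more edges force $q\lfloor n/2\rfloor$ triangles as long as $q/n$ is small.

The same behavior occurs for every \emph{color-critical} graph $F$, that is, whenever
$\chi(F-e)<\chi(F)$ for some edge $e$. Let $\chi(F)=r+1\ge3$, and write $\num F(G)$ for the
number of subgraphs of $G$ isomorphic to $F$. Let $\mathcal T_{n,r,q}$ consist of the graphs
formed by adding $q$ edges to the $r$-partite Tur\'an graph $T_{n,r}$, and let $c(n,F)$ be the
minimum of $\num F$ over $\mathcal T_{n,r,1}$. Mubayi \cite{Mub} proved that, for some
$\delta>0$ and all large $n$, an $n$-vertex graph with $e(T_{n,r})+q$ edges has at least
$q\,c(n,F)$ copies of $F$ if $1\le q\le\delta n$. The threshold for $\delta$ is $1/r$ for
cliques, by Lov\'asz and Simonovits \cite{LS}, and $1/2$ for odd cycles, by Pikhurko and
Yilma \cite{PY}.

\subsection{Spectral supersaturation problems}

Bollob\'as and Nikiforov \cite{BN} and Ning and Zhai \cite{NZ} counted cliques in terms of the
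spectral radius $\lambda(G)$ of the adjacency matrix $A(G)$. The spectral form of Mubayi's
theorem compares $G$ with the graph $Y_{n,r,q}\in\mathcal T_{n,r,q}$ whose added edges form a
matching in a largest part.

\begin{theorem}[Fang--Li--Lin--Ma \cite{FLLM}]\label{thm:FLLM}
For each color-critical $F$ with $\chi(F)=r+1\ge3$ there is $\delta_F>0$ such that, for large
$n$ and $1\le q\le\delta_F\sqrt n$, every $n$-vertex graph $G$ with
$\lambda(G)\ge\lambda(Y_{n,r,q})$ has $\num F(G)\ge q\,c(n,F)$.
\end{theorem}

Chen and Li \cite{CL} found the optimal $\delta_F$ for cliques and odd cycles. Their proof
quotes a structure theorem \cite[Theorem 1.6]{FLLM}, which places $G$ within $O(q)$ edges of a
complete $r$-partite graph. It then estimates separately the spectral radii of that graph, of
$G$, of $Y_{n,r,q}$ and of an extremal example, and ends with a case analysis for each of the
two families. For $K_{r+1}$ with $r\ge3$, the same constant was obtained by Wu and Lu
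\cite{WL} within the exact solution of a more general extremal problem.

\subsection{Main results}

We give a direct proof of the following statement.

\begin{theorem}\label{thm:main}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$, put $\delta_r:=(1-\frac1r)\sqrt2$, and let
$\eps>0$. If $n$ is sufficiently large, $1\le q\le(\delta_r-\eps)\sqrt n$, and $G$ is an
$n$-vertex graph with $\lambda(G)\ge\lambda(Y_{n,r,q})$, then
\[
   \num F(G)\ \ge\ q\,c(n,F),
\]
and equality implies $G\in\mathcal T_{n,r,q}$. The constant $\delta_r$ is best possible for
$F=K_{r+1}$, and $\delta_2=1/\sqrt2$ is best possible for $F=C_{2k+1}$, $k\ge1$.
\end{theorem}

The cases $F=K_{r+1}$ and $F=C_{2k+1}$ are Theorems 1.5 and 1.6 of \cite{CL}. The extension of
the inequality to all color-critical graphs takes no extra work, and it contains
Theorem~\ref{thm:FLLM}.

\subsection{Proof overview and organization}

Put $\alpha:=1-\frac1r$. Given a partition $V(G)=V_1\cup\dots\cup V_r$, let $K$ be the
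complete $r$-partite graph with these parts. An edge of $G$ inside a part is a
\emph{class-edge}, and an edge of $K$ that is not in $G$ is a \emph{missing edge}. Let $s$ and
$h$ be the numbers of class-edges and of missing edges, and let $s_v$ and $h_v$ count those at
the vertex $v$. Set $D:=e(T_{n,r})-e(K)$. This is a nonnegative integer, and it vanishes only
when $K\cong T_{n,r}$.

\begin{theorem}[The second-order formula]\label{thm:formula}
If $s,h,D=O(\sqrt n)$, then
\[
   n\bigl(\lambda(G)-\lambda(T_{n,r})\bigr)
   =2(s-h)-2\alpha D+\frac1{\alpha n}\sum_v(s_v-h_v)^2+O(n^{-1/4}).
\]
\end{theorem}

This formula is two-sided, so it applies equally to $G$, to $Y_{n,r,q}$ and to the extremal
example.

\paragraph{Proof overview.}
Suppose that $\lambda(G)\ge\lambda(Y_{n,r,q})$ and $\num F(G)\le q\,c(n,F)$, and choose the
partition so that $s$ is minimum. Stability gives only $s,h,D=o(n^2)$. The point is that both
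of our estimates are already valid at this coarse scale. The eigenvalue equation gives
$h+D=O(s+1)$, and a union bound gives $s\le q+o(s+h)$. Together they yield $s,h,D=O(q)$, with
no need to remove exceptional vertices or to modify $G$. The same two estimates then show that
$h$, $D$ and $|s-q|$ are less than $1$, and hence zero.

Several ingredients come from earlier work. Taking a maximum cut and counting copies with a
single class-edge is the method of Mubayi \cite{Mub}. The combination of the removal lemma with
spectral stability is \cite[Theorem 2.8]{FLLM}. The extremal example and the final comparison
of second-order terms follow \cite{CL}, where the upper bound corresponding to
Theorem~\ref{thm:formula} is proved. The closest argument to ours is that of Wu and Lu
\cite[Lemmas 2.1--2.3]{WL} for cliques. They also sum the eigenvalue equation over parts, use
the fact that vertices with many missing edges span $o(h)$ pairs, and play a count against a
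spectral bound. Using vertex deletion and Schur complements, they reach an expansion of the
same shape as Theorem~\ref{thm:formula}, for $O(n)$ changed edges and with error $o(1)$ in
$\lambda(G)$. Their finer estimates use the walk series of Zhang \cite{Zha}. Here
Lemma~\ref{lem:perron} takes the place of all these spectral tools.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the two quoted results and the stability step.
Theorem~\ref{thm:formula} is proved in Section~\ref{sec:spectral} and Theorem~\ref{thm:main}
in Section~\ref{sec:threshold}. Section~\ref{sec:remarks} records two further consequences.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a fixed color-critical graph with $f$ vertices and $\chi(F)=r+1\ge3$.
Asymptotic notation refers to a sequence of graphs with $n\to\infty$, and all estimates are
uniform over the vertices. We use the following two results without proof.

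\begin{theorem}[Graph removal lemma; see \cite{CF}]\label{thm:removal}
An $n$-vertex graph with $o(n^f)$ copies of $F$ can be made $F$-free by deleting $o(n^2)$
edges.
\end{theorem}

\begin{theorem}[Nikiforov \cite{Nik}]\label{thm:stability}
An $F$-free $n$-vertex graph with spectral radius at least $\alpha n-o(n)$ differs from a copy
of $T_{n,r}$ in $o(n^2)$ edges.
\end{theorem}

Write $n_i:=|V_i|=n/r+a_i$ and $B:=\sum_ia_i^2$, and let $B_0\le r$ be the value of $B$ for the
parts of $T_{n,r}$. Since $\sum_ia_i=0$, we have $2e(K)=\alpha n^2-B$. Therefore
\begin{equation}\label{eq:edges}
   2e(G)=\alpha n^2-B+2(s-h)\qquad\text{and}\qquad B=B_0+2D.
\end{equation}
Any two distinct vertices are met by $s_u+s_v\le s+1$ class-edges counted with multiplicity.
Summing this over the class-edges $uv$, and arguing likewise for missing edges, gives
\begin{equation}\label{eq:squares}
   \sum_vs_v^2\le s(s+1)\qquad\text{and}\qquad\sum_vh_v^2\le h(h+1).
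\end{equation}

Fix an edge $yz$ of $F$ such that $F-yz$ is $r$-colorable. Every $r$-coloring of $F-yz$ gives
$y$ and $z$ the same color, so an edge added to $T_{n,r}$ lies in $\Omega(n^{f-2})$ copies of
$F$. On the other hand, only $O(n^{f-j})$ copies of $F$ contain $j$ prescribed vertices. Hence
$c(n,F)=\Theta(n^{f-2})$.

Put $\Delta:=\max_vs_v$.

\begin{lemma}\label{lem:coarse}
Suppose that $\lambda(G)\ge\alpha n-o(n)$ and $\num F(G)=o(n^{f-1})$. If the partition
minimizes $s$, then $B+s+h=o(n^2)$ and $\Delta=o(n)$.
\end{lemma}

\begin{proof}
Make $G$ $F$-free by Theorem~\ref{thm:removal}. This lowers the spectral radius by $o(n)$,
because a graph with $m$ edges has spectral radius at most $\sqrt{2m}$. By
Theorem~\ref{thm:stability}, $G$ differs from a copy of $T_{n,r}$ in $o(n^2)$ edges. Thus
$2e(G)=\alpha n^2+o(n^2)$, and $s=o(n^2)$ by minimality. Now \eqref{eq:edges} gives
$B+2h=o(n^2)$.

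Let $s_v=\Delta$. Moving $v$ to another part cannot decrease $s$, so $v$ has at least $\Delta$
neighbors in every part. Suppose that $\Delta=\Omega(n)$ along a subsequence, and fix an
$r$-coloring of $F-z$. There are $\Omega(n^{f-1})$ injections that send $z$ to $v$ and, for
each $i$, the $i$th color class into $N(v)\cap V_i$. Only $O(hn^{f-3})=o(n^{f-1})$ of them send
an edge of $F-z$ to a missing edge, and the others embed $F$ in $G$. This contradicts
$\num F(G)=o(n^{f-1})$.
\end{proof}

\section{Spectral estimates for nearly Tur\'an graphs}\label{sec:spectral}

Let $\lambda:=\lambda(G)$, and let $\bm x$ be a nonnegative eigenvector for $\lambda$, scaled
so that $\sum_vx_v=n$. Put
\[
   E:=A(G)-A(K),\qquad g_v:=s_v-h_v,\qquad \rho:=\frac{\sqrt B}{n}+\frac{s+h}{n^2}.
\]
Note that $g_v$ is the sum of the row of $E$ indexed by $v$.

\begin{lemma}\label{lem:perron}
If $B+s+h=o(n^2)$, then $x_v\le3$ for every $v$, and
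\begin{align}
   x_v&=1+\frac{(E\bm x)_v}{\alpha n}+O(\rho),\label{eq:x}\\
   n\lambda&=\alpha n^2-\alpha B+\sum_vg_vx_v+O\bigl(\rho(B+s+h)\bigr).\label{eq:lambda}
\end{align}
\end{lemma}

\begin{proof}
We have $\rho=o(1)$. By \eqref{eq:edges}, $\lambda\ge2e(G)/n\ge n/3$. Since $\lambda x_v\le n$,
this gives $x_v\le3$, and so $|(E\bm x)_v|\le3(s_v+h_v)$. With $X_i:=\sum_{v\in V_i}x_v$, the
eigenvalue equation is
\begin{equation}\label{eq:eigen}
   \lambda x_v=n-X_i+(E\bm x)_v\qquad(v\in V_i).
\end{equation}
Summing it over all vertices and using $\sum_iX_i=n$, we get
\begin{equation}\label{eq:total}
   n\lambda=\alpha n^2-\sum_ia_iX_i+\sum_vg_vx_v.
\end{equation}
In particular $\lambda=\alpha n+O(\rho n)$, so both $\lambda+n_i$ and $\lambda+n/r$ equal
$n+O(\rho n)$.

Summing \eqref{eq:eigen} over $V_i$ alone gives $(\lambda+n_i)X_i=nn_i+O(s+h)$. Moreover,
\[
   \frac{nn_i}{\lambda+n_i}=Z+\frac{n\lambda\,a_i}{(\lambda+n_i)(\lambda+n/r)},
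   \qquad\text{where}\quad Z:=\frac{n^2/r}{\lambda+n/r}=\frac nr+O(\rho n)
\]
does not depend on $i$. Hence
\begin{equation}\label{eq:X}
   X_i=Z+\bigl(\alpha+O(\rho)\bigr)a_i+O\Bigl(\frac{s+h}{n}\Bigr).
\end{equation}
Thus $X_i=n/r+O(\rho n)$. Together with $\lambda x_v=\alpha nx_v+O(\rho n)$, this turns
\eqref{eq:eigen} into \eqref{eq:x}. Finally, substitute \eqref{eq:X} into \eqref{eq:total}.
The terms with $Z$ cancel because $\sum_ia_i=0$, and $|a_i|\le\rho n$ bounds the error. This
gives \eqref{eq:lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Here $B+s+h=O(\sqrt n)$ and $\rho=O(n^{-3/4})$. As $(E\bm x)_v=O(\sqrt n)$, equation
\eqref{eq:x} shows that $x_v=1+O(n^{-1/2})$ for all $v$. It follows that
$(E\bm x)_v=g_v+O(1)$, and \eqref{eq:x} improves to
\[
   x_v=1+\frac{g_v}{\alpha n}+O(n^{-3/4}).
\]
Since $\sum_vg_v=2(s-h)$ and $\sum_v|g_v|=O(\sqrt n)$, equation \eqref{eq:lambda} becomes
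\[
   n\lambda=\alpha n^2-\alpha B+2(s-h)+\frac1{\alpha n}\sum_vg_v^2+O(n^{-1/4}).
\]
Subtract the same formula for $T_{n,r}$ and use $B-B_0=2D$.
\end{proof}

At the coarse scale, Lemma~\ref{lem:perron} shows that missing edges and imbalance have to be
paid for by class-edges.

\begin{lemma}\label{lem:pay}
If $B+s+h=o(n^2)$ and $\lambda(G)\ge\lambda(T_{n,r})$, then $B+h=O(s+1)$.
\end{lemma}

\begin{proof}
We have $n\lambda\ge2e(T_{n,r})=\alpha n^2-B_0$ and $\sum_vs_vx_v\le6s$. So \eqref{eq:lambda}
gives
\[
   \alpha B+\sum_vh_vx_v\le B_0+6s+o(B+s+h).
\]
It remains to show that $\sum_vh_vx_v\ge(\frac12-o(1))h$. This sum is the total of $x_u+x_v$
over the missing edges $uv$. By \eqref{eq:x}, $x_v\ge1-6h_v/n-o(1)$, so $x_v\ge\frac12$ unless
$h_v>n/20$. At most $40h/n$ vertices have $h_v>n/20$, and they span at most $(40h/n)^2=o(h)$
pairs. Every other missing edge contributes at least $\frac12$.
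\end{proof}

\section{The sharp threshold for cliques and odd cycles}\label{sec:threshold}

For $q=O(\sqrt n)$, Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:Y}
   n\bigl(\lambda(Y_{n,r,q})-\lambda(T_{n,r})\bigr)=2q+o(1).
\end{equation}
We begin with the optimality of $\delta_r$, using the construction of \cite{CL}.

\begin{example}\label{ex:star}
Let $n=rm$ be large and let $(\delta_r+\eps)\sqrt n\le q=O(\sqrt n)$. Form $H$ from the
complete $r$-partite graph with part sizes $m+1,m-1,m,\dots,m$ by placing a $q$-edge star in
the first part. Then $\lambda(H)>\lambda(Y_{n,r,q})$. Also $\num F(H)<q\,c(n,F)$ if
$F=K_{r+1}$, or if $r=2$ and $F=C_{2k+1}$.
\end{example}

\begin{proof}
Here $s=q$, $h=0$ and $D=1$. By Theorem~\ref{thm:formula} and \eqref{eq:Y},
\[
   n\bigl(\lambda(H)-\lambda(Y_{n,r,q})\bigr)=\frac{q^2}{\alpha n}-2\alpha+o(1),
\]
which is positive because $\delta_r^2=2\alpha^2$.

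A copy of $K_{r+1}$ in $H$ consists of a star edge and one vertex from each other part. So
there are $q(m-1)m^{r-2}$ copies, while $c(n,K_{r+1})=m^{r-1}$. For $r=2$, an odd cycle uses an
odd number of star edges and at most two of them, hence exactly one. Write
$(t)_j:=t(t-1)\cdots(t-j+1)$. Counting the alternating paths between the ends of that edge
gives $\num C_{2k+1}(H)=q\,(m-1)_k(m-1)_{k-1}$, and in the same way
$c(n,C_{2k+1})=(m)_k(m-2)_{k-1}$. In both cases $\num F(H)=\frac{m-1}{m}\,q\,c(n,F)$.
\end{proof}

\subsection{Stability and counting}

Let $N_1$ be the number of copies of $F$ in $G$ that have exactly one class-edge.

\begin{lemma}\label{lem:count}
For every partition,
\[
   \frac{N_1}{c(n,F)}\ \ge\ s-O\Bigl(\frac{s(\sqrt B+1)+h\Delta}{n}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix a class-edge $uv$. Balance the partition by moving $O(\sqrt B+1)$ vertices other than $u$
and $v$. The Tur\'an graph on the new parts, together with $uv$, contains at least $c(n,F)$
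copies of $F$, and they all use $uv$. Of these copies, $O((\sqrt B+1)n^{f-3})$ contain a moved
vertex, $O((h_u+h_v)n^{f-3})$ use a missing edge at $u$ or $v$, and $O(hn^{f-4})$ use some
other missing edge. Each remaining copy lies in $G$ and has $uv$ as its only class-edge.

Now sum over the class-edges, using $\sum_{uv}(h_u+h_v)=\sum_vs_vh_v\le2h\Delta$ and
$s\le n\Delta$, and divide by $c(n,F)=\Theta(n^{f-2})$.
\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose that $1\le q=O(\sqrt n)$, $\lambda(G)\ge\lambda(T_{n,r})$ and
$\num F(G)\le q\,c(n,F)$. If the partition minimizes $s$, then $s\le(1+o(1))q$,
$h,D=O(\sqrt n)$, and
\begin{equation}\label{eq:count}
   s-o(1+h)\ \le\ \frac{N_1}{c(n,F)}\ \le\ q.
\end{equation}
\end{lemma}

\begin{proof}
Since $\num F(G)=O(n^{f-3/2})$, Lemma~\ref{lem:coarse} gives $B+s+h=o(n^2)$ and $\Delta=o(n)$.
Hence $s\le q+o(s+h)$ by Lemma~\ref{lem:count}, while $B+h=O(s+1)$ by Lemma~\ref{lem:pay}.
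These two bounds give $s\le(1+o(1))q$, and then $B+h=O(\sqrt n)$. Now
$s(\sqrt B+1)/n=O(n^{-1/4})$, so Lemma~\ref{lem:count} yields \eqref{eq:count}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Every graph in $\mathcal T_{n,r,q}$ has at least $q\,c(n,F)$ copies of $F$, because each added
edge is the only added edge of at least $c(n,F)$ copies. So it suffices to consider a sequence
of graphs with $\lambda(G)\ge\lambda(Y_{n,r,q})$ and $\num F(G)\le q\,c(n,F)$, and to show
that $G\in\mathcal T_{n,r,q}$ once $n$ is large.

Take a partition that minimizes $s$, and put $Q:=\frac1{\alpha n}\sum_vs_v^2$. By
Lemma~\ref{lem:reduction}, Theorem~\ref{thm:formula} applies to $G$. We have
$(s_v-h_v)^2\le s_v^2+h_v^2$, and $\sum_vh_v^2=o(hn)$ by \eqref{eq:squares}. Comparing with
\eqref{eq:Y}, we obtain
\begin{equation}\label{eq:key}
   2(q-s)+2h+2\alpha D\ \le\ Q+o(1+h).
\end{equation}
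Up to this point we have needed only $q=O(\sqrt n)$.

Now use $q\le(\delta_r-\eps)\sqrt n$. By \eqref{eq:squares} and $s\le(1+o(1))q$, we have
$Q\le2\gamma+o(1)$, where the constant $\gamma:=(\delta_r-\eps)^2/(2\alpha)$ satisfies
$\gamma<\alpha<1$. Thus \eqref{eq:count} and \eqref{eq:key} read
\[
   q-s\ge-o(1+h)\qquad\text{and}\qquad(q-s)+h+\alpha D\le\gamma+o(1+h).
\]
Together they give $(1-o(1))h+\alpha D\le\gamma+o(1)$. As $h$ and $D$ are nonnegative
integers, $h=D=0$. The two inequalities now say that $-o(1)\le q-s\le\gamma+o(1)$, so $s=q$.
Hence $G\in\mathcal T_{n,r,q}$. The optimality statements follow from
Example~\ref{ex:star}.\qed

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{The continuous version.}
Theorem~\ref{thm:main} also gives the bound in \cite[Theorem 1.7]{CL}. Suppose that
$\lambda(G)\ge\lambda(T_{n,r})+C$ with $0<C\le n^{-1/2}$, and put $q:=\lfloor Cn/2\rfloor-1$.
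If $q\ge1$, then $\lambda(G)\ge\lambda(Y_{n,r,q})$ by \eqref{eq:Y}, and $q\le\sqrt n/2$ lies in
the range of the theorem. Hence $\num F(G)\ge(Cn/2-2)\,c(n,F)$ for large $n$. This bound is
trivial if $q\le0$.

\medskip
\noindent\textbf{Thresholds for other color-critical graphs.}
Chen and Li \cite{CL} conjectured that the optimal $\delta_F$ depends only on $\chi(F)$, and
proposed $K_{r+2}-e$ as a test. Theorem~\ref{thm:main} shows that $\delta_r$ is always a lower
bound. It is not always the answer, because the star of Example~\ref{ex:star} can create many
copies with two class-edges.

\begin{proposition}\label{prop:test}
Let $F=K_{r+2}-e$ with $r\ge2$. For every constant $C$ and all large $n$, the inequality and
the equality statement of Theorem~\ref{thm:main} hold for all $1\le q\le C\sqrt n$.
\end{proposition}

\begin{proof}
Argue as before up to \eqref{eq:key}, and note that $Q=O(1)$. A copy of $F$ in $T_{n,r}+uv$
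consists of $u$, $v$, two vertices from one other part, and one vertex from each remaining
part. So $c(n,F)=(1+o(1))\frac{r-1}2(n/r)^r$.

There are $\sum_v\binom{s_v}2=\alpha nQ/2-s$ paths formed by two class-edges. Since
$h,D=O(\sqrt n)$, each of them extends to a copy of $F$ in $(1-o(1))(n/r)^{r-1}$ ways, by
adding one vertex from each other part. This gives $(Q-o(1))\,c(n,F)$ distinct copies with
exactly two class-edges. Therefore \eqref{eq:count} improves to $0\le Q\le q-s+o(1+h)$.
Substituting into \eqref{eq:key}, we get $(q-s)+2h+2\alpha D\le o(1+h)$. As before, this forces
$h=D=0$ and then $s=q$.
\end{proof}

Thus $K_{r+1}$ and $K_{r+2}-e$ have the same chromatic number, but only the first has a finite
threshold on the scale $\sqrt n$. We do not know the order of the largest admissible $q$ for
$K_{r+2}-e$.

\end{document}
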